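\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremnn}{Theorem}
\newtheorem{corollarynn}[theoremnn]{Corollary}

\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\St}{S}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Eh}{\widehat{\E}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\title{Overgroups of elementary subsystem subgroups in the Chevalley groups
of types $F_4$ and $G_2$ over a commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
We obtain a sandwich classification of the subgroups $H$ of a Chevalley group
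$\G(\Phi,R)$ of type $F_4$ or $G_2$ that contain the elementary subgroup
$\E(\Delta,R)$ of a subsystem $\Delta$ of maximal rank. Namely, there is a unique
form net of ideals $\sigma$ such that $\E(\sigma)\le H\le\St(\sigma)$, where
$\St(\sigma)$ is the stabilizer of the Lie subalgebra defined by $\sigma$. For
$\Delta=D_4$ and $B_4$ the commutative ring $R$ is arbitrary. For six further
subsystems we exclude only the residue field of two elements. For the last one,
$A_1+\At_1\subset G_2$, we invert $6$ and add to $\E(\Delta,R)$ the transvections
of its two factors. The classification fails for every subsystem of smaller rank.
\end{abstract}

\section{Introduction}

The subject of this paper is the lattice of subgroups $H$ such that
\[
  \E(\Delta,R)\le H\le\G(\Phi,R),
\]
where $R$ is a commutative ring, $\Phi$ is a root system of type $F_4$ or $G_2$,
and $\Delta$ is a subsystem of $\Phi$. We determine the subsystems for which this
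lattice splits into sandwiches indexed by systems of ideals, one ideal for each root.
They turn out to be exactly the subsystems of maximal rank.

We first recall where the problem stands. In classical groups subsystem subgroups
are groups of block-diagonal matrices. Their overgroups in the general linear
group were described by Borewicz and Vavilov \cite{BV} in terms of nets of ideals,
and Vavilov extended the description to orthogonal and symplectic groups over rings
in which $2$ is invertible. Shchegolev \cite{Sh} removed this assumption for the
symplectic group. He replaced nets by form nets, extracted transvections from root
elements, and glued the local results by patching. His paper also contains a survey
of the classical case.

For exceptional groups the question was posed by Vavilov and Stepanov
\cite[Problem 7]{VSt}. Vavilov and Shchegolev \cite{VSh} studied the levels of
overgroups when no root is orthogonal to $\Delta$, assuming $2\in R^*$ for $F_4$
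and $6\in R^*$ for $G_2$, and conjectured a sandwich classification. For simply
laced $\Phi$ most of these conjectures were proved, in a corrected form, by
Gvozdevsky \cite{GLevi,G2A1,GNon}. The correction is caused by components of rank one,
because $\E(2,R)$ need not be normal in $\SL(2,R)$. One must either take the
stabilizer of a Lie subalgebra as the top of a sandwich \cite{G2A1}, or enlarge
$\E(\Delta,R)$ to the group $\Eh(\Delta,R)$ which contains the symplectic transvections
of each $\SL(2,R)$ \cite{GIn}. The paper \cite{GIn} describes the inside of a sandwich
for all root systems. However, for $F_4$ and $G_2$ it has not been shown, to our
knowledge, that an overgroup lies in any sandwich.

The proper subsystems of maximal rank \cite{BdS} are
\begin{align*}
 F_4:&\quad B_4,\ D_4,\ C_3+A_1,\ B_2+2A_1,\ 4A_1,\ A_3+\At_1,\ A_2+\At_2;\\
 G_2:&\quad A_2,\ A_1+\At_1,
\end{align*}
where a tilde marks short roots. We now state the results; the definitions are
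collected in Sections \ref{sec:not} and \ref{sec:prelim}.

\begin{theoremnn}\label{th:main}
Let $\Delta$ be a proper subsystem of maximal rank in $\Phi=F_4$ or $G_2$, other than
$A_1+\At_1$. Let $R$ be a commutative ring. Unless $\Delta=D_4$ or $B_4$, assume
that $R$ has no residue field of two elements. Then for every subgroup $H$ with
$\E(\Delta,R)\le H\le\G(\Phi,R)$ there is a unique form net of ideals $\sigma$ such that
\[
  \E(\sigma)\le H\le\St(\sigma).
\]
\end{theoremnn}

\begin{theoremnn}\label{th:g2}
Let $\Phi=G_2$, $\Delta=A_1+\At_1$ and $6\in R^*$. Then the conclusion of
Theorem~\ref{th:main} holds for every subgroup $H$ with $\Eh(\Delta,R)\le H\le\G(\Phi,R)$.
\end{theoremnn}

Together with \cite{GIn} this gives the classification by normalizers, under
assumptions on $R$ no stronger than those of \cite{VSh}.

\begin{corollarynn}\label{cor:norm}
Let $\Delta$ be a proper subsystem of maximal rank in $\Phi=F_4$ or $G_2$. Assume
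$6\in R^*$ if $\Delta=A_1+\At_1$, nothing if $\Delta=D_4$ or $B_4$, and $2\in R^*$
otherwise. Then for every $H$ with $\Eh(\Delta,R)\le H\le\G(\Phi,R)$ there is a
unique net of ideals $\sigma$ such that
\[
  \Eh(\sigma)\le H\le\N_{\G(\Phi,R)}(\Eh(\sigma)).
\]
If $\Delta$ has no components of rank one, the hats may be omitted.
\end{corollarynn}

\begin{theoremnn}\label{th:neg}
Let $\Delta$ be a subsystem of $\Phi=F_4$ or $G_2$ whose rank is smaller than that
of $\Phi$, and let $R=\mathbb{Q}[\eps]/(\eps^2)$. Then some overgroup $H$ of
$\Eh(\Delta,R)$ satisfies $\E(\sigma)\le H\le\St(\sigma)$ for no form net $\sigma$.
\end{theoremnn}

Theorem \ref{th:neg} applies to $A_2+\At_1$ and $\At_2+A_1$ in $F_4$, although no
root is orthogonal to them. The obstruction is a nonideal level in the sense of
\cite{GNon}. The restriction on residue fields in Theorem \ref{th:main} cannot be
dropped for $A_2\subset G_2$; see Section \ref{sec:end}. We leave two points open.
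We do not know whether $\Eh(\Delta,R)$ can be replaced by $\E(\Delta,R)$ in
Theorem~\ref{th:g2}; the two groups coincide over semilocal and Euclidean rings. Also, we do
not prove that $\Eh(\sigma)$ is normal in $\St(\sigma)$ for form nets that are not nets.

The plan of the proof is taken from \cite{Sh}. Levels are form nets. Given a root
element in $H$, we choose a product of two elementary root unipotents whose parameters
annihilate a linear form, and in this way reach a parabolic subgroup. Then we argue
at each maximal ideal, separating the case where a certain coordinate is a unit from
the case where it lies in the radical. The extraction with two roots at the angle
$\pi/3$ goes back to Vavilov and Gavrilovich \cite{VG}. The extraction with two
orthogonal roots, and the device of following a root element together with its vector
in the Lie algebra, are due to Gvozdevsky \cite{G2A1}. Neither extraction applies to
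$A_1+\At_1$, and for this subsystem we construct a different word.

After the preparatory Sections \ref{sec:not} and \ref{sec:prelim}, we study the level of
a subgroup in Section \ref{sec:level}. Section \ref{sec:extract} contains the
extraction, and Section \ref{sec:loc} finishes the proof of Theorem~\ref{th:main}.
Theorem \ref{th:g2} is proved in Section \ref{sec:g2}, and the remaining statements in
Section \ref{sec:end}.

\section{Notations}\label{sec:not}

Rings are commutative and unital, and $[x,y]=xyx^{-1}y^{-1}$ in a group. A subsystem
is a closed symmetric set of roots. We normalize the inner product so that
$(\alpha,\alpha)=2$ for long roots $\alpha$.

Let $L$ be the Chevalley algebra of type $\Phi$ over $R$, with root vectors
$e_\gamma$ and coroots $h_\gamma=[e_\gamma,e_{-\gamma}]$, and let $D$ be the span of
the $h_\gamma$. The coordinate of $y\in L$ at $e_\gamma$ is denoted by $y_\gamma$. We
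also write $e_\gamma$ for the operator $\ad e_\gamma$, and $e_\gamma^{(i)}$ for its
divided powers. The group $\G(\Phi,R)$ is regarded as a group of automorphisms of
$L$. Thus $x_\gamma(\xi)=\sum_i\xi^ie_\gamma^{(i)}$. Put
$X_\gamma=x_\gamma(R)$, and let $\varphi_\gamma\colon\SL(2,R)\to\G(\Phi,R)$ be
the homomorphism attached to $\gamma$. See \cite{St} for the basic facts.

If $v$ is a combination of vectors $e_\gamma$ whose root subgroups commute, we put
$x(v)=\prod x_\gamma(v_\gamma)$. For a long root $\alpha$ let $L_k(\alpha)$ be the part of $L$
of degree $k$ in the grading $\deg e_\gamma=(\gamma,\alpha)$, and let $U_\alpha$ be generated
by the $X_\gamma$ of positive degree. The group $U_\alpha/X_\alpha$ is
identified with $L_1(\alpha)$. We call the image of an element of $U_\alpha$ in
$L_1(\alpha)$ its \textit{linear part}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Long root elements}
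Let $\alpha$ be long and $\gamma\ne\pm\alpha$. Then $(\gamma,\alpha)\in\{0,\pm1\}$.
If $(\gamma,\alpha)\ge0$, then $X_\alpha$ commutes with $X_\gamma$ and
$e_\alpha e_\gamma=0$. If $(\gamma,\alpha)=-1$, then
$e_\alpha e_\gamma=\pm e_{\gamma+\alpha}$. The operator $e_\alpha e_{-\alpha}$ fixes $e_\gamma$
if $(\gamma,\alpha)=1$ and kills it otherwise.

The algebra $L$ carries an invariant symmetric bilinear form with
$\form{e_\gamma}{e_{-\gamma}}=2/(\gamma,\gamma)$. Let $\alpha$ be long and let $y=ge_\alpha$ with
$g\in\G(\Phi,R)$. We call $y$ a \textit{long root vector} and put
$X(\xi y)=gx_\alpha(\xi)g^{-1}$. Then
\begin{equation}\label{eq:X}
  X(\xi y)v=v+\xi[y,v]-\xi^2\form{y}{v}y\qquad(v\in L).
\end{equation}

We often use the method of the generic element (cf.\ \cite{Ste}). The coordinate
ring of the Chevalley group scheme is a domain of characteristic zero. Hence an
identity between expressions that are polynomial in $g$ need only be checked for the generic
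$g$, over a field of characteristic zero. The same holds for the claim that such an
expression lies in a closed subscheme.

\begin{lemma}\label{lem:sep}
Let $N$ be an $R$-submodule of $L$.
\begin{enumerate}
\item Suppose $\sum_{i=0}^d s^iv_i\in N$ for all $s\in R$. If $d\le2$ and $R$ has no
residue field of two elements, or if $d\le4$ and $6\in R^*$, then all $v_i$ lie in $N$.
\item If $N$ is stable under all $e_{\pm\beta}^{(i)}$, then $N$ is homogeneous for the grading
of $L$ by the integral weights of $h_\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In the first case $v_0$, $v_1+v_2$ and $(s^2-s)v_2$ lie in $N$, and the elements
$s^2-s$ generate the unit ideal. In the second case substitute $s=0,\pm1,\pm2$.

(2) The ring generated by the $e_{\pm\beta}^{(i)}$ contains the operators $\binom{h_\beta}{k}$
\cite[\S2]{St}. The projections onto the weight spaces are integral combinations of these.
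\end{proof}

\paragraph{Form nets of ideals and corresponding groups}
Let $\sigma=(\sigma_\gamma)_{\gamma\in\Phi}$ be a family of ideals with
$\sigma_\gamma=R$ for $\gamma\in\Delta$. Put
\[
  L(\sigma)=D\oplus\bigoplus_{\gamma}\sigma_\gamma e_\gamma,\qquad
  \E(\sigma)=\langle x_\gamma(\sigma_\gamma)\mid\gamma\in\Phi\rangle,
\]
and let $\St(\sigma)$ be the stabilizer of $L(\sigma)$ in $\G(\Phi,R)$. We call $\sigma$ a
\textit{form net} if
\[
  M\xi^i\sigma_\delta\subseteq\sigma_{\delta+i\gamma}\quad\text{whenever}\quad
  \xi\in\sigma_\gamma,\ \ \delta\neq-\gamma,\ \ e_\gamma^{(i)}e_\delta=Me_{\delta+i\gamma}\ \ (M\in\mathbb{Z}).
\]
This is equivalent to $\E(\sigma)\le\St(\sigma)$. For $F_4$ the conditions read
$\sigma_\gamma\sigma_\delta\subseteq\sigma_{\gamma+\delta}$, weakened to
$2\sigma_\gamma\sigma_\delta\subseteq\sigma_{\gamma+\delta}$ for orthogonal short roots, and
$\xi^2\sigma_\delta\subseteq\sigma_{\delta+2\gamma}$ for $\xi\in\sigma_\gamma$. They are the
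counterparts of the axioms in \cite{Sh}. A \textit{net} is a family with
$\sigma_\gamma\sigma_\delta\subseteq\sigma_{\gamma+\delta}$ whenever $\gamma+\delta\in\Phi$.

Following \cite{GIn}, let $\Eh(\Delta,R)$ be generated by the elements
\[
 \varphi_\gamma\begin{pmatrix}1-\xi u_1u_2&\xi u_1^2\\-\xi u_2^2&1+\xi u_1u_2\end{pmatrix},
 \qquad\gamma\in\Delta,\quad\xi,u_1,u_2\in R,
\]
and put $\Eh(\sigma)=\langle\E(\sigma),\Eh(\Delta,R)\rangle$. If $\Delta$ has no components of
rank one, then $\Eh(\Delta,R)=\E(\Delta,R)$, see \cite{GIn}.

\begin{proposition}[Gvozdevsky {\cite[Theorem 3]{GIn}}]\label{prop:gv}
Suppose that for each $\gamma\in\Phi\setminus\Delta$ there is $\alpha\in\Delta$ such that
$[e_\alpha,e_\gamma]=ce_{\alpha+\gamma}$ with $c\in R^*$. Then for every net $\sigma$ the group
$\Eh(\sigma)$ is a normal subgroup of $\St(\sigma)$.
\end{proposition}

\paragraph{Subsystems}
A classification for $\Delta$ implies one for every larger subsystem. Since
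$B_4\supset D_4$, while $C_3+A_1$ and $B_2+2A_1$ contain $4A_1$, three cases remain:
\begin{itemize}
\item[(A)] $4A_1\subset F_4$;
\item[(B)] $A_2\subset G_2$, and $D_4$, $A_3+\At_1$, $A_2+\At_2\subset F_4$;
\item[(C)] $A_1+\At_1\subset G_2$.
\end{itemize}
In each of them the roots orthogonal to all long roots of $\Delta$ belong to $\Delta$. Thus
\begin{equation}\label{eq:star}
 \text{for each }\gamma\in\Phi\setminus\Delta\text{ there is a long }\alpha\in\Delta
 \text{ with }(\gamma,\alpha)=-1.
\end{equation}
In particular, the hypothesis of Proposition \ref{prop:gv} holds for all subsystems of
maximal rank.

In case (A) write $\Delta=\{\pm\alpha_1,\dots,\pm\alpha_4\}$. The other roots of $F_4$ are the
short roots $(\pm\alpha_i\pm\alpha_j)/2$ and the long roots
$(\pm\alpha_1\pm\alpha_2\pm\alpha_3\pm\alpha_4)/2$.

In case (B) each long root of $\Delta$ lies in a subsystem $A_2\subseteq\Delta$ of long
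roots. Write its roots as $\eps_i-\eps_j$, where $\eps_1+\eps_2+\eps_3=0$, and abbreviate
the subscript $\eps_i-\eps_j$ to $ij$. We choose signs so that the $e_{ij}$ commute as matrix
units. The \textit{weight} of a root is its projection to the plane of $A_2$. Roots
outside $A_2$ have weight $0$ or $\pm\eps_i$. For $\mu=\pm\eps_i$ let $L_\mu$ be the span of
the root vectors of weight $\mu$, and let $y_\mu\in L_\mu$ be the component of $y\in L$. Since
$2\mu$ and $3\mu$ are not weights, $x(v)$ is defined for $v\in L_\mu$. Arguments ``by
symmetry'' refer to permuting the $\eps_i$ and to replacing all of them by their negatives.

\section{Form net associated with a subgroup}\label{sec:level}

From now on $\Delta$ is as in (A), (B) or (C), and $R$ and $H$ satisfy the assumptions of
Theorem \ref{th:main} or Theorem \ref{th:g2}. Define the \textit{level} of $H$ and a set of
long root vectors by
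\[
  \sigma_\gamma=\{\xi\in R\mid x_\gamma(\xi)\in H\},\qquad
  \Y=\{ge_\alpha\mid g\in H,\ \alpha\in\Delta\text{ long}\}.
\]
The set $\Y$ is stable under $H$, and $X(\xi y)\in H$ for all $y\in\Y$ and $\xi\in R$.
Conjugation by Weyl elements of $\E(\Delta,R)$ gives
\begin{equation}\label{eq:shift}
 \sigma_{\gamma+\alpha}=\sigma_\gamma\quad\text{if }\alpha\in\Delta\text{ is long and }(\gamma,\alpha)=-1.
\end{equation}
In this section we show that the $\sigma_\gamma$ are ideals in cases (A) and (B). The
axioms of a form net will follow in Section \ref{sec:loc}.

\begin{lemma}\label{lem:A}
Let $\Delta=4A_1$ or $D_4\supset4A_1$. Then all $\sigma_\gamma$ are ideals. Let $Q$ be the span
of the $e_\gamma$ with $(\gamma,\alpha_1+\alpha_2)=2$. If $v\in Q$ and $x(v)\in H$, then
$v\in L(\sigma)$.
\end{lemma}
\begin{proof}
The roots in $Q$ are $\alpha_1$, $\alpha_2$, $(\alpha_1+\alpha_2)/2$ and the four roots
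$(\alpha_1+\alpha_2\pm\alpha_3\pm\alpha_4)/2$. Their root subgroups commute. The additive
group $W=\{v\in Q\mid x(v)\in H\}$ is stable under $x_{\pm\alpha_i}(r)$ for $i=3,4$, and hence
under the operators $re_{\pm\alpha_i}$. The products
$r(e_{\pm\alpha_3}e_{\mp\alpha_3})(e_{\pm\alpha_4}e_{\mp\alpha_4})$ are $r$ times the projections
onto the last four root spaces. So for $v\in W$ and these four roots $\gamma$ we have
$Rv_\gamma\subseteq\sigma_\gamma$. After subtracting these components and those at
$\alpha_1,\alpha_2$, we see that the short coordinate of $v$ also lies in the level.

Changing the signs of the $\alpha_i$, we conclude that $\sigma_\gamma$ is an ideal for long $\gamma$.
For $\gamma=(\alpha_2-\alpha_1)/2$ we have
$[x_{\alpha_1}(r),x_\gamma(\xi)]=x_{\gamma+\alpha_1}(\pm r\xi)x_{\alpha_2}(\pm r\xi^2)$. By
\eqref{eq:shift}, $\sigma_\gamma$ is an ideal, and every short root can be written in this form.
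\end{proof}

\begin{lemma}\label{lem:B}
In case \textup{(B)} all $\sigma_\gamma$ are ideals. If $\alpha\in\Delta$ is long, then the linear
part of any element of $H\cap U_\alpha$ belongs to $L(\sigma)$.
\end{lemma}
\begin{proof}
Let $\Delta=D_4$. The first claim is in Lemma \ref{lem:A}. For the second we may take
$\alpha=\alpha_1$. The linear parts form an additive group which contains $Re_\gamma$ for all long
$\gamma$ of degree one. It is stable under $e_{\pm\alpha_i}e_{\mp\alpha_i}$ for $i=2,3,4$, and
these operators separate the six short roots $(\alpha_1\pm\alpha_i)/2$. As $X_\alpha\le H$, the
claim follows.

In the other cases let $\alpha=\eps_1-\eps_3$. Then
$L_1(\alpha)=Re_{12}\oplus Re_{23}\oplus L_{\eps_1}\oplus L_{-\eps_3}$. It suffices to consider the
additive group
\[
 \mathcal{W}=\{(v,w)\in L_{\eps_1}\times L_{-\eps_3}\mid x(v)x(w)\in H\}.
\]
The element $x_{21}(r)$ commutes with $x(w)$. By the Chevalley commutator formula,
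\[
 [x_{21}(r),x(v)x(w)]\in x(r[e_{21},v])\,x(rv^\sharp)\,X_{13}X_{23},
\]
where $v\mapsto v^\sharp$ is a homogeneous quadratic map $L_{\eps_1}\to L_{-\eps_3}$. Indeed, a
factor of weight $i(\eps_2-\eps_1)+j\eps_1$ has degree $i$ in $r$ and degree $j$ in $v$. The Weyl
element $x_{12}(1)x_{21}(-1)x_{12}(1)$ takes $[e_{21},v]$ to $v$ and fixes $L_{-\eps_3}$. Therefore
\[
 (v,w)\in\mathcal{W}\ \Longrightarrow\ (rv,rv^\sharp)\in\mathcal{W}\quad\text{for all }r\in R.
\]
Applying this rule twice, we get $(srv,sr^2v^\sharp)\in\mathcal{W}$. Applying it once, we get
$(srv,srv^\sharp)\in\mathcal{W}$. So $\mathcal{W}$ contains $(0,s(r^2-r)v^\sharp)$ for all $r,s$,
hence $(0,Rv^\sharp)$, and hence $(Rv,0)$. By symmetry it contains $(0,Rw)$. Thus the groups
$W_\mu=\{v\in L_\mu\mid x(v)\in H\}$ are $R$-modules, and $\mathcal{W}=W_{\eps_1}\oplus W_{-\eps_3}$.

It remains to see that $W_\mu=\bigoplus\sigma_\gamma e_\gamma$, the sum being taken over the roots of
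weight $\mu$. For $G_2$ there is only one such root. For $F_4$ the short roots $\beta\in\Delta$ are
orthogonal to $A_2$, so $W_\mu$ is stable under $x_\beta(r)$. By Lemma \ref{lem:sep} it is
homogeneous with respect to all these $h_\beta$. For $A_2+\At_2$ they separate the roots of
weight $\mu$, because $\Delta$ has maximal rank. For $A_3+\At_1$ use an orthonormal basis
$f_1,\dots,f_4$ in which
\[
 A_3=\{\pm f_i\pm f_j\mid i<j\le3\},\qquad A_2=\{f_i-f_j\mid i\neq j,\ i,j\le 3\},\qquad\beta=f_4.
\]
The roots of weight $\eps_1$ are $f_1\pm f_4$, $(f_1-f_2-f_3\pm f_4)/2$, $f_1$ and $-f_2-f_3$. The
values of $h_\beta$ on them are $\pm2$, $\pm1$, $0$, $0$. The last root lies in $\Delta$, so the
two components with value $0$ separate as well.

By \eqref{eq:star}, each root outside $\Delta$ has weight $\pm\eps_i$ for a suitable $A_2$. So
all $\sigma_\gamma$ are ideals.
\end{proof}

\section{Extraction using root elements}\label{sec:extract}

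\begin{proposition}\label{prop:key}
Assume \textup{(A)} or \textup{(B)}. Let $y\in\Y$, let $\alpha\in\Delta$ be long, and let $\gamma$ be a
root with $(\gamma,\alpha)=-1$. Then $\form{y}{e_\alpha}\,y_\gamma\in\sigma_\gamma$.
\end{proposition}
\begin{proof}
We may assume $\gamma\notin\Delta$. Put $a=\form{y}{e_\alpha}$.

\textit{Case} (A). Number the roots of $\Delta$ so that $\alpha=\alpha_1$ and
$(\gamma,\alpha_2)=-1$. Put $b=\form{y}{e_{\alpha_2}}$ and $z=be_{\alpha_1}-ae_{\alpha_2}$. Then
$\form{y}{z}=0$, so $z'=X(y)z=z+[y,z]$ by \eqref{eq:X}. For $s\in R$ consider
\[
 p(s)=X(y)\,x_{\alpha_1}(sb)x_{\alpha_2}(-sa)\,X(y)^{-1}\in H,\qquad v(s)=p(s)e_{\alpha_1}.
\]
Grade $L$ by the inner product with $\alpha_1+\alpha_2$. The degrees range from $-2$ to $2$,
and the top part is $Q$. Since $z\in Q$, the vector $v(s)=e_{\alpha_1}+sv_1+s^2v_2$ is
quadratic in $s$, and $z'$ has no components of negative degree. Over a field of characteristic
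zero $p(s)=\exp(s\ad z')$. Hence, for generic $y$ and therefore always,
\[
 v(s)\in Q,\qquad p(s)x_{\alpha_1}(1)p(s)^{-1}=x(v(s)),\qquad v_1=[z',e_{\alpha_1}].
\]
Lemma \ref{lem:A} gives $v(s)\in L(\sigma)$, and then $v_1\in L(\sigma)$ by Lemma \ref{lem:sep}. But
\[
 v_1=[e_{\alpha_1},[z,y]]=b\,e_{\alpha_1}e_{\alpha_1}y-a\,e_{\alpha_1}e_{\alpha_2}y .
\]
The first term lies in $Re_{\alpha_1}$. The coordinate of the second at
$\gamma+\alpha_1+\alpha_2$ is $\pm ay_\gamma$. Now use \eqref{eq:shift}.

\textit{Case} (B). Let $\alpha=\eps_1-\eps_3$. The weight of $\gamma$ is $-\eps_1$ or $\eps_3$, so by
symmetry it is enough to prove that $ay_{-\eps_1}\in L(\sigma)$. Put $b=\form{y}{e_{12}}$ and
\[
 z=ae_{12}-be_{13},\qquad Z=x_{12}(a)x_{13}(-b),\qquad p=X(y)ZX(y)^{-1}\in H.
\]
Again $\form{y}{z}=0$ and $X(y)z=z+[y,z]$. Grade $L$ by the inner product with $3\eps_1$. The
parts of degree $3$, $2$ and $1$ are
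\[
 Re_{12}\oplus Re_{13},\qquad L_{\eps_1},\qquad L_{-\eps_2}\oplus L_{-\eps_3}.
\]
Let $U$ and $U'$ be generated by the root subgroups of degree at least $1$ and at least $2$,
respectively. Modulo terms of degree at least $2$ we have $z+[y,z]\equiv n+w$, where
\[
 n=[be_{21}+ae_{31},z],\qquad w=[y_{-\eps_1},z]
\]
have degrees $0$ and $1$. As a $3\times3$ matrix, $n=(0,b,a)^t(0,a,-b)$. It commutes with $z$. It also lies in
the span of $e_{23},e_{32},h_{23}$, so it kills $L_{-\eps_1}$. Hence $[n,w]=0$.

Multiplying matrices, as in Suslin's lemma \cite{Su}, we find that
\[
 \ell=[x_{21}(b)x_{31}(a),Z]\in\E(\Delta,R)
\]
is the image of the matrix $1+n$. Over a field of characteristic zero $\ell=\exp\ad n$ and
$p=\exp\ad(z+[y,z])$. Since $n$ commutes with $w$, it follows that $\ell^{-1}p$ belongs to $U$,
and that its image in $U/U'=L_{-\eps_2}\oplus L_{-\eps_3}$ is $w$. This holds for generic $y$, and
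therefore always.

The element $x_{23}(1)$ acts on $U/U'$ as $1+e_{23}$. Consequently
\[
 [x_{23}(1),\ell^{-1}p]\in x(e_{23}w)\,U'\subseteq U_\alpha,\qquad
 e_{23}w=-a\,e_{23}e_{12}\,y_{-\eps_1}\in L_{-\eps_3}.
\]
This commutator lies in $H$, so $e_{23}w\in L(\sigma)$ by Lemma \ref{lem:B}. By \eqref{eq:shift} we
get $ay_{-\eps_1}\in L(\sigma)$.
\end{proof}

\section{Localization}\label{sec:loc}

We now remove the factor $\form{y}{e_\alpha}$ from Proposition \ref{prop:key}. All elements of
$H$ used below are defined over $R$, and only the module $L/L(\sigma)$ is localized.

\begin{proposition}\label{prop:Y}
In cases \textup{(A)} and \textup{(B)} we have $\Y\subseteq L(\sigma)$.
\end{proposition}
\begin{proof}
Fix a maximal ideal $\m$ and a long root $\alpha\in\Delta$. Let $M$ be the localization of
$L/L(\sigma)$ at $\m$, and let $M^\alpha$ be the sum of its root components of degree
$(\gamma,\alpha)=\pm1$. By \eqref{eq:shift}, the operators $e_{\pm\alpha}$ and $x_{\pm\alpha}(t)$ act
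on $M^\alpha$. For $y\in\Y$ let $\bar y=y_++y_-$ be its component in $M^\alpha$, split by degree. By
\eqref{eq:star} it suffices to show that $\bar y=0$ for all $\m$, $\alpha$ and $y$. Put
\[
 a=\form{y}{e_\alpha},\qquad c=\form{y}{h_\alpha},\qquad a'=\form{y}{e_{-\alpha}},
\]
and consider the binary form $q(t_0,t_1)=at_0^2+ct_0t_1-a't_1^2$. Note that
$\form{x_{-\alpha}(t)y}{e_\alpha}=q(1,t)$.

1. Suppose that $q\not\equiv0$ modulo $\m$, in case (A). Apply Proposition \ref{prop:key} to
$x_{-\alpha}(t)y$ and $\alpha$, and also to $y$ and $-\alpha$. We obtain
\[
 q(t_0,t_1)\,(t_0y_-+t_1e_{-\alpha}y_+)=0\quad\text{for }(t_0,t_1)=(1,t)\text{ and }(0,1).
\]
The projective line over $R/\m$ has at least four points, and $q$ vanishes at no more than two
of them. Two of the remaining points give $y_-=e_{-\alpha}y_+=0$. Thus $\bar y=0$.

2. Suppose that $q\not\equiv0$ modulo $\m$, in case (B). Then $q$ is nonzero at some point of
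the projective line. Acting on $y$ by $\langle X_\alpha,X_{-\alpha}\rangle$, we may assume
$a\notin\m$. Let $\alpha=\eps_1-\eps_3$; in this step components are taken in $M$.
Proposition \ref{prop:key} gives $y_{-\eps_1}=y_{\eps_3}=0$. Choose $t\in\{0,1\}$ so that for
$y'=x_{12}(t)y$ we have
\[
 \form{y'}{e_{23}}=\form{y}{e_{23}}-ta\notin\m.
\]
By the same proposition, $0=y'_{-\eps_2}=y_{-\eps_2}+te_{12}y_{-\eps_1}=y_{-\eps_2}$. By symmetry we
have proved the following for every vector $v\in\Y$: if $\form{v}{e_{ij}}\notin\m$ and $k$ is the third
index, then $v_{\pm\eps_k}=0$. Applying this to $y$ and to $y'$, we get $y_{\eps_2}=0$ and
$0=y'_{\eps_1}=y_{\eps_1}+te_{12}y_{\eps_2}=y_{\eps_1}$. By symmetry $y_{-\eps_3}=0$. Thus $\bar y=0$.

3. Finally, suppose $a,c,a'\in\m$. The vector
\[
 y'=X(y)e_\alpha=e_\alpha+[y,e_\alpha]-ay
\]
belongs to $\Y$, and $\form{y'}{e_{-\alpha}}=1+c-aa'\notin\m$. By step 1 or 2, its component in
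$M^\alpha$ is zero. This means that $e_\alpha\bar y=-a\bar y$. In the same way
$e_{-\alpha}\bar y=-a'\bar y$. Therefore
\[
 \bar y=(e_\alpha e_{-\alpha}+e_{-\alpha}e_\alpha)\bar y=2aa'\bar y .
\]
As $1-2aa'\notin\m$, we conclude that $\bar y=0$.
\end{proof}

\begin{proposition}\label{prop:stab}
In any of the cases \textup{(A)}, \textup{(B)}, \textup{(C)}, suppose that all $\sigma_\gamma$ are ideals and that
$\Y\subseteq L(\sigma)$. Then $\sigma$ is the unique form net such that $\E(\sigma)\le H\le\St(\sigma)$.
\end{proposition}
\begin{proof}
Let $\mathfrak{l}\subseteq L(\sigma)$ be the $R$-span of $\Y$. It is stable under $H$. By
\eqref{eq:X} it is stable under $\ad y$ for $y\in\Y$, so it is a Lie subalgebra. Its normalizer
$\mathfrak{n}=\{v\in L\mid[v,\mathfrak{l}]\subseteq\mathfrak{l}\}$ is also stable under $H$. We claim that
$\mathfrak{n}=L(\sigma)$.

Let $\gamma\notin\Delta$, and take $\alpha$ as in \eqref{eq:star}. If $v\in\mathfrak{n}$, then
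$[v,e_\alpha]\in L(\sigma)$, whence $v_\gamma\in\sigma_{\gamma+\alpha}=\sigma_\gamma$. So
$\mathfrak{n}\subseteq L(\sigma)$. Conversely, for $\xi\in\sigma_\gamma$ the algebra $\mathfrak{l}$ contains
\begin{equation}\label{eq:gam}
 [e_{-\alpha},x_\gamma(\xi)e_\alpha]=-h_\alpha-\xi e_\gamma .
\end{equation}
Here the terms at the roots $\alpha+i\gamma$ with $i\ge2$ have disappeared, because
$(\alpha+i\gamma,\alpha)\le0$. Thus $\sigma_\gamma e_\gamma\subseteq\mathfrak{l}\subseteq\mathfrak{n}$.

Next, $\mathfrak{l}$ is stable under all $e_\beta^{(i)}$ with $\beta\in\Delta$. For long $\beta$ this
follows from \eqref{eq:X}, and for short $\beta$ from Lemma \ref{lem:sep}(1). In particular
$e_\beta\in\mathfrak{n}$. Since $\Delta$ has maximal rank, Lemma \ref{lem:sep}(2) shows that
$\mathfrak{l}$ is the sum of its intersections with $D$ and with the root spaces. So
$D\subseteq\mathfrak{n}$, and the claim is proved.

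Hence $\E(\sigma)\le H\le\St(\sigma)$, and in particular $\sigma$ is a form net. Let $\sigma'$ be
another form net with this property. Clearly $\sigma'_\gamma\subseteq\sigma_\gamma$. If
$\gamma\notin\Delta$ and $\xi\in\sigma_\gamma$, then $x_\gamma(\xi)e_\alpha\in L(\sigma')$, and \eqref{eq:gam} gives
$\xi\in\sigma'_\gamma$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{th:main}]
Combine Lemmas \ref{lem:A} and \ref{lem:B} with Propositions \ref{prop:Y} and \ref{prop:stab}.
\end{proof}

\section{The subsystem $A_1+\At_1$}\label{sec:g2}

In this section $\Phi=G_2$, $6\in R^*$, and $\Delta=\{\pm\alpha,\pm\beta\}$ with $\alpha$ long.
The roots outside $\Delta$ are $(\pm\alpha+j\beta)/2$ for $j=\pm1,\pm3$. Let $\mathfrak{p}$ be the span of
the corresponding root vectors, and let $\mathfrak{k}$ be the span of $D$, $e_{\pm\alpha}$ and
$e_{\pm\beta}$. The element $\tau=\varphi_\alpha(-1)\in\E(\Delta,R)$ acts as $1$ on $\mathfrak{k}$ and as $-1$
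on $\mathfrak{p}$. Put
\[
 \rho=\frac{\alpha+3\beta}{2},\qquad\rho'=\rho-\alpha,\qquad
 \delta=\frac{\alpha+\beta}{2},\qquad\kappa=\frac{\alpha-\beta}{2},
\]
and choose signs so that $[e_\alpha,e_{\rho'}]=e_\rho$. The roots in $L_1(\rho)$ are
$\alpha,\delta,\beta,\rho'$, and $\kappa$ is orthogonal to $\rho$.

\begin{lemma}\label{lem:add}
An additive subgroup of $L_1(\alpha)$ stable under $X_{\pm\beta}$ equals $IL_1(\alpha)$ for some ideal $I$.
An additive subgroup of $\mathfrak{p}$ stable under $\E(\Delta,R)$ equals $I\mathfrak{p}$ for some ideal $I$.
\end{lemma}
\begin{proof}
On $\mathfrak{p}$ we have $e_\beta^4=0$. The operators $(x_\beta(r)-1)(x_\beta(1)-1)^k$ for $k=2,1,0$ show in turn
that the subgroup is stable under $Re_\beta^3$, $Re_\beta^2$ and $Re_\beta$. The same holds for
$-\beta$. Since the structure constants are invertible, these operators generate the ring of all
$R$-endomorphisms of $L_1(\alpha)$. Together with $x_{\pm\alpha}(1)-1=e_{\pm\alpha}$ they generate
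that of $\mathfrak{p}$.
\end{proof}

For a column $u\in R^2$ put $e(u)=u_1^2e_\alpha-u_1u_2h_\alpha-u_2^2e_{-\alpha}$, and let
$t_u(\xi)\in\Eh(\Delta,R)$ be the generator with parameters $\xi,u_1,u_2$ at the root $\alpha$. For
$k\in\SL(2,R)$ the element $\varphi_\alpha(k)$ takes $e(u)$ to $e(ku)$, conjugates $t_u(\xi)$ to
$t_{ku}(\xi)$, and acts as $k$ on the span of $e_\rho,e_{\rho'}$. Given a long root vector $y$, set
\[
 u=\bigl(\form{y}{e_{\rho'}},\,-\form{y}{e_\rho}\bigr)^t,\qquad
 a=\form{y}{e(u)},\qquad b=\form{y}{e_\beta},
\]
and for $s\in\mathbb{Z}$ set
\[
 p(s)=X(y)\,t_u(sb)\,x_\beta(-sa)\,X(y)^{-1},\qquad
 \omega(s)=[x_\beta(1),\,p(s)t_u(1)p(s)^{-1}].
\]
Thus two linear forms are annihilated, one by the choice of $u$ and one by the choice of the
parameters in $p(s)$.

\begin{lemma}\label{lem:word}
We always have $\omega(s)\in X_\rho X_{\rho'}$. If $R$ is a field and $b\ne0$, then $\omega(s)\ne1$ for
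at least one of $s=\pm1,\pm2$.
\end{lemma}
\begin{proof}
For generic $y$ we have $b\neq0$. So in both claims we may assume that $R$ is a field and $b\ne0$,
that is, $y_{-\beta}\ne0$. Grade $L$ by $\rho$.

We first observe that
\begin{equation}\label{eq:cube}
 y_{-\rho}=0\ \Longrightarrow\ y_{-\alpha},\ y_{-\delta},\ y_{-\rho'}\text{ are all nonzero}.
\end{equation}
Take as positive roots $\kappa$ and the roots of positive degree. By the Bruhat decomposition,
$y=c\,ge_\mu$, where $c\ne0$, the root $\mu$ is long, and $g$ is a product of positive root
unipotents. If $y_{-\rho}=0$, then $\mu\ne-\rho$. As $y_{-\beta}\ne0$, the root $\mu$ has degree $-1$, and the
part of $y$ of degree $-1$ is $c\,x_\kappa(t)e_\mu$ for some $t$. The $\kappa$-string of degree $-1$ is
$-\alpha,-\delta,-\beta,-\rho'$. So $\mu=-\alpha$, the four coordinates are $c(1,\pm t,\pm t^2,\pm t^3)$, and
$t\ne0$. This proves \eqref{eq:cube}.

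In particular $u\ne0$. Choose $k\in\SL(2,R)$ with $ku=(1,0)^t$ and conjugate everything by
$\varphi_\alpha(k)$. This element centralizes $X_\beta$ and normalizes $X_\rho X_{\rho'}$. Since
$\form{y}{u_1e_\rho+u_2e_{\rho'}}=0$, we may now assume that $t_u=x_\alpha$, $a=\form{y}{e_\alpha}$ and
$y_{-\rho}=0$. By \eqref{eq:cube}, $ay_{-\delta}\ne0$.

The vector $z=be_\alpha-ae_\beta$ has degree $1$ and satisfies $\form{y}{z}=0$. Hence
$z'=X(y)z=z+[y,z]$ has no components of negative degree. The degrees range from $-2$ to $2$ and
$4!$ is invertible, so $p(s)=\sum_{i=0}^4s^i(\ad z')^i/i!$. It follows that the long root vector
$v(s)=p(s)e_\alpha$ lies in $L_1(\rho)\oplus L_2(\rho)$. Then
\[
 x_\beta(1)v(s)=v(s)+c(s)e_\rho,\qquad c(s)=\pm3\,v(s)_\delta .
\]
As $e_\rho$ commutes with $v(s)$, we obtain
\[
 \omega(s)=X\bigl(v(s)+c(s)e_\rho\bigr)X(-v(s))=x_\rho(c(s)).
\]
This proves the first claim. Further, $v(s)_\delta$ is a polynomial in $s$ of degree at most $4$
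without constant term. Its linear coefficient is the coordinate at $\delta$ of
\[
 [z',e_\alpha]=b\,e_\alpha e_\alpha y-a\,e_\alpha e_\beta y,
\]
which equals $\pm2ay_{-\delta}\ne0$. Such a polynomial cannot vanish at all of $\pm1,\pm2$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{th:g2}]
By Lemma \ref{lem:add}, the linear parts of the elements of $H\cap U_\alpha$ form a module $IL_1(\alpha)$.
Together with \eqref{eq:shift} this shows that $\sigma_\gamma=I$ for all $\gamma\notin\Delta$. So $\sigma$ is a
net and $\Eh(\sigma)\le H$. By Proposition \ref{prop:stab} it remains to prove that
$\Y\subseteq L(\sigma)=\mathfrak{k}+IL$.

1. \textit{We may assume that $I=0$.} Suppose that $h=x_{\rho'}(c)g_0\in H$, where $g_0\equiv1$ modulo $I$.
Then $g_0\in\St(\sigma)$, so $g_0^{-1}x_\alpha(1)g_0\in\Eh(\sigma)\le H$ by Proposition \ref{prop:gv}.
Conjugating by $h$, we get $x_{\rho'}(c)x_\alpha(1)x_{\rho'}(-c)\in H$. Hence $x_\rho(\pm c)\in H$ and $c\in I$.
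Thus the image of $H$ in $\G(\Phi,R/I)$, which contains $\Eh(\Delta,R/I)$, has level zero outside $\Delta$.
We replace $R$ by $R/I$.

2. \textit{For $y\in\Y$ the coordinates of the component of $y$ in $\mathfrak{p}$ are nilpotent.} The elements
$\omega(s)$ lie in $H\cap X_\rho X_{\rho'}\subseteq H\cap U_\alpha$, so they are trivial. Applying
Lemma \ref{lem:word} over the residue field of each prime ideal, we see that $\form{y}{e_\beta}$ is
nilpotent. The span $\mathfrak{l}$ of $\Y$ is a Lie subalgebra stable under $\tau$. By Lemma \ref{lem:add},
$\mathfrak{l}=(\mathfrak{l}\cap\mathfrak{k})\oplus\mathfrak{a}\mathfrak{p}$ for some ideal $\mathfrak{a}$. For $c\in\mathfrak{a}$ the algebra
$\mathfrak{l}$ contains $[ce_{-\delta},ce_\kappa]=\pm2c^2e_{-\beta}$. Pairing this vector with $e_\beta$ shows that
$c$ is nilpotent.

3. \textit{These coordinates are zero.} Let $y\in\Y$ have a component $y'\ne0$ in $\mathfrak{p}$, and let
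$\mathfrak{b}$ be the nilpotent ideal generated by the coordinates of $y'$. Choose $N\ge1$ with
$J=\mathfrak{b}^N\ne0$ and $\mathfrak{b}^{N+1}=0$. Then choose $\xi\in\mathfrak{b}^{N-1}$ with $\xi y'\ne0$. Consider
\[
 g=[X(\xi y),\tau]=X(\xi y)X(\xi\tau y)^{-1}\in H.
\]
Since $\xi y-\xi\tau y=2\xi y'\in JL$, we have $g\equiv1$ modulo $J$. As $J^2=0$, it follows that
$g=1+\ad v$ with $v\in JL$. The relation $\tau g\tau=g^{-1}$ gives $v\in J\mathfrak{p}$. Moreover $v\ne0$.
Indeed, $X(w)-X(w)^{-1}=2\ad w$ by \eqref{eq:X}, so $g=1$ would imply $\xi y=\xi\tau y$.

Thus $\{v\in J\mathfrak{p}\mid1+\ad v\in H\}$ is a nonzero additive group stable under $\E(\Delta,R)$. By
Lemma \ref{lem:add} it contains $ce_\rho$ for some nonzero $c\in J$. Then $x_\rho(c)=1+c\ad e_\rho\in H$,
which contradicts $I=0$.
\end{proof}

\section{Normalizers and counterexamples}\label{sec:end}

\begin{proof}[\upshape\bfseries Proof of Corollary \ref{cor:norm}]
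Let $\sigma$ be the form net given by Theorem \ref{th:main} or \ref{th:g2}. It is a net. Indeed, under our
assumptions the structure constant of a pair of roots $\gamma,\delta$ can fail to be invertible only if $\gamma+\delta$ is long
and $\Delta$ contains all long roots. In that case $\sigma_{\gamma+\delta}=R$. By Proposition \ref{prop:gv},
\[
 \Eh(\sigma)\le H\le\St(\sigma)\le\N_{\G(\Phi,R)}(\Eh(\sigma)).
\]
Suppose that $H$ contains and normalizes $\Eh(\sigma')$ for a net $\sigma'$. Then
$\sigma'_\gamma\subseteq\sigma_\gamma$ for all $\gamma$. Let $\gamma\notin\Delta$ and $\xi\in\sigma_\gamma$. Take
$\alpha$ as in \eqref{eq:star} and put $y=x_\gamma(\xi)e_\alpha$. Then $X(y)\in\Eh(\sigma')\le\St(\sigma')$. By
\eqref{eq:X} and \eqref{eq:gam}, the coordinate of $X(y)e_{-\alpha}$ at $\gamma$ is $\xi$. So
$\xi\in\sigma'_\gamma$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{th:neg}]
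Up to the action of the Weyl group, $\Delta$ lies in a subsystem $\Psi$ generated by all simple roots but
one. Let $\mathfrak{s}$ be the Lie algebra over $\mathbb{Q}$ generated by the $e_\mu$ with $\mu\in\Psi$. There are
distinct roots $\gamma,\gamma'\notin\Psi$ such that $e_\gamma$ and $e_{\gamma'}$ are highest weight vectors of the
same weight for $\mathfrak{s}$:
\begin{itemize}
\item if $\Psi$ is $A_1$ or $\At_1$ in $G_2$, or $C_3$ in $F_4$, take $\gamma$ orthogonal to $\Psi$ and $\gamma'=-\gamma$;
\item if $\Psi=B_3$ lies in the span of $f_1,f_2,f_3$, take $\gamma=f_1+f_4$ and $\gamma'=f_1-f_4$;
\item if $\Psi$ is $A_2+\At_1$ or $\At_2+A_1$, embed it in $A_2+\At_2$. Its component of rank one is
$\pm(\eta_1-\eta_2)$ in a factor with roots $\eta_i-\eta_j$. Take $\gamma=\eta_1-\eta_3$ and $\gamma'=\eta_3-\eta_2$.
\end{itemize}
Let $V$ be the sum of $\mathfrak{s}$ and the irreducible $\mathfrak{s}$-module generated by $e_\gamma+e_{\gamma'}$.
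Then $e_\gamma\notin V$. The group
\[
 H=\E(\Psi,\mathbb{Q})\cdot(1+\eps\ad V)
\]
contains $\E(\Psi,R)$, which equals $\Eh(\Psi,R)$ because $R$ is local. It does not contain
$x_\gamma(\eps)$.

Suppose $\E(\sigma)\le H\le\St(\sigma)$. Applying $1+\eps\ad(e_\gamma+e_{\gamma'})$ to $h_\gamma\in L(\sigma)$, we
get $\eps\in\sigma_\gamma$. Hence $x_\gamma(\eps)\in H$, a contradiction.
\end{proof}

Finally, let $\Phi=G_2$, $\Delta=A_2$ and $R=\mathbb{F}_2$. The commutator subgroup $H$ of
$\G(G_2,\mathbb{F}_2)$ has index $2$. It contains $\E(A_2,\mathbb{F}_2)$ and none of the elements
$x_\gamma(1)$ with $\gamma$ short, so its level is zero outside $\Delta$. Some of these elements fix a given long
root vector $e_\alpha$. Hence the orbit of $e_\alpha$ under $H$ is its orbit under the whole group, and this
orbit is not contained in $L(\sigma)$. So Theorem \ref{th:main} fails over $\mathbb{F}_2$ for this pair.

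\end{document}
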